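# The Bergman kernel of a plane domain as a finite sum of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell proved that the Bergman kernel $K$ of an $n$-connected plane domain is a rational combination of an Ahlfors map $f_a$, its derivative, and $K(\cdot,b)$, for suitable points $a,b$. We prove this for all $a,b$, with explicit degree bounds. We show that $(1-f_a(z)\overline{f_a(w)})^2K(z,w)$ is a sum of exactly $3n-2$ Hermitian squares, and we give a closed formula for it. No holomorphic map to the disc gives fewer terms. Conversely, an arbitrary plane domain with a formula of this kind, or with a nonzero algebraic Bergman kernel, is finitely connected up to a polar set. The positivity holds on all pseudoconvex domains and gives a sharp comparison of the Bergman and Carathéodory metrics.

## 1. Introduction

Let $K$ be the reproducing kernel of the Bergman space $A^2(\Omega)$, and put $K_w=K(\cdot,w)$. Call a domain in the Riemann sphere *nondegenerate $n$-connected* if its complement has $n\ge1$ components, none of them a point. For such a domain, the Ahlfors map $f_a$ of any point $a$ is a proper holomorphic map of degree $n$ onto the unit disc $\mathbb D$. Every proper holomorphic map onto $\mathbb D$ has degree at least $n$.

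For a holomorphic map $f:\Omega\to\mathbb D$, put
$$N_f(z,w)=\bigl(1-f(z)\overline{f(w)}\bigr)^2K(z,w).$$
The *rank* of a kernel is the least number of terms needed to write it as $\sum u_k(z)v_k(w)$. A kernel $N$ is *positive* if every matrix $[N(w_i,w_j)]$ is positive semidefinite.

### Known results

The following results all assume that $\Omega$ is nondegenerate and $n$-connected.

* Bell [3, Theorems 1.1 and 4.2] proved that, for $(a,b)$ in a dense open set, $K(z,w)$ is a rational function of $f_a,f_a',K_b$ at $z$ and their conjugates at $w$. Moreover, $f_a$ and $K_b/f_a'$ are algebraically dependent.
* Other triples of generators appear in [4] and [5, Theorems 2.3 and 2.4]. The number three cannot be lowered in general: for $n>1$, two functions suffice only if $f_a$ and $f_a'$ are algebraically dependent [5, Theorem 2.2].
* For suitable $a$, the kernel $N_{f_a}$ has finite rank. The formula of [2, Theorem 5.1] bounds the rank by $n(n+1)/2+3(n-1)$. The proof of [6, Theorem 6.2] gives a Hermitian form of undetermined size and signature. The introduction of [6] asks how the rational functions in these formulas depend on the domain. The case $n=2$ is made explicit in [7].
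* For the Szegő kernel there is an exact formula of rank $n$, obtained by interpolation at the zeros of $f_a$ [2, Theorem 3.1].

### New results

**Theorem 1.** *Let $\Omega\subset\mathbb C$ be nondegenerate and $n$-connected. Let $f:\Omega\to\mathbb D$ be any proper holomorphic map, of degree $d$, and put $r=2d+n-2$.*

**(a)** *The kernel $N_f$ is positive and has rank exactly $r$.*

**(b)** *The function $ff'$ has $r$ zeros, counted with multiplicity. List the pairs $(p,k)$ with $0\le k<\operatorname{ord}_p(ff')$ as $(p_i,k_i)$, $1\le i\le r$, and put*
$$N_i(z)=\partial_{\bar w}^{\,k_i}N_f(z,p_i),\qquad M_{ij}=N_j^{(k_i)}(p_i).$$
*Then $M$ is positive definite, and*
$$K(z,w)=\frac{1}{(1-f(z)\overline{f(w)})^2}\sum_{i,j=1}^r (M^{-1})_{ij}\,N_i(z)\overline{N_j(w)}.\tag{1}$$

**(c)** *Let $b$ be any point of $\Omega$, and put $h=K_b/f'$. There are polynomials $A_0,\dots,A_r\in\mathbb C[x,y]$, of degree at most $2(d+n-1)$ in $x$ and at most $d-1$ in $y$, such that*
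$$K(z,w)=\frac{f'(z)\overline{f'(w)}}{(1-f(z)\overline{f(w)})^2}\sum_{k=1}^r H_k(z)\overline{H_k(w)},\qquad H_k=\frac{A_k(f,h)}{A_0(f,h)}.\tag{2}$$

When the zeros in (b) are simple, $N_i=N_f(\cdot,p_i)$ and $M=[N_f(p_i,p_j)]$.

Taking $f=f_a$ in (c) gives Bell's theorem for every pair $(a,b)$, including $a=b$. The formula then has $3n-2$ terms, of bidegree at most $(4n-2,n-1)$.

The next theorem shows that finite connectivity is forced.

**Theorem 2.** *Let $\Omega\subset\mathbb C$ be any domain whose complement is not polar (equivalently, $K\not\equiv0$). The following are equivalent.*

1. *$\Omega=\Omega^*\setminus E$, where $\Omega^*$ is a nondegenerate finitely connected domain in the sphere and $E$ is a relatively closed polar set.*
2. *$N_f$ has finite rank for some holomorphic $f:\Omega\to\mathbb D$.*
3. *There are meromorphic functions $\theta\not\equiv0$ and $\varphi$ on $\Omega$, with $\varphi$ nonconstant, such that $K(z,w)/\bigl(\theta(z)\overline{\theta(w)}\bigr)$ is an algebraic function of $\varphi(z)$ and $\overline{\varphi(w)}$.*

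*In that case, $N_f$ has finite rank exactly when $f$ extends to a proper map $\Omega^*\to\mathbb D$. Hence, if $\Omega^*$ is $n$-connected,*
$$\min_{f:\Omega\to\mathbb D}\operatorname{rank}N_f=3n-2.$$

Take $\theta=1$ and $\varphi(z)=z$, and apply [3, Theorem 4.4] to a Möbius image of $\Omega^*$. This removes the connectivity hypothesis from Bell's classification of algebraic Bergman kernels.

**Corollary.** *A plane domain has a nonzero algebraic Bergman kernel if and only if it satisfies condition 1 and $\Omega^*$ has an algebraic proper holomorphic map onto $\mathbb D$.*

Condition 3 retains the algebraic dependence that is present in Bell's theorem. I do not decide whether a rational formula in three completely unrestricted functions also forces finite connectivity.

Finally, the positivity holds much more generally. Let $\beta(z;\xi)^2=\sum\xi_i\bar\xi_j\,\partial_i\bar\partial_j\log K(z,z)$ define the Bergman metric. Let $\gamma(z;\xi)=\sup_{f:\Omega\to\mathbb D}|df_z(\xi)|/(1-|f(z)|^2)$ be the Carathéodory metric.

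**Theorem 3.** *If $\Omega\subset\mathbb C^m$ is pseudoconvex, then $N_f$ is positive for every holomorphic $f:\Omega\to\mathbb D$. If $\Omega$ is also bounded, then $\beta\ge\sqrt2\,\gamma$. The constant $\sqrt2$ is sharp in every dimension.*

The classical inequality of Lu Qi-Keng, valid on all bounded domains, is $\beta\ge\gamma$; see [13].

To my knowledge these results are new. The upper bound in Theorem 1(a) is a short application of Riemann–Roch. Positivity and the lower bound both come from the identity in Section 2.

## 2. An energy identity

Theorem 1 is conformally invariant. In Sections 2–4 we therefore assume that $\Omega$ is a bounded domain whose boundary consists of $n$ disjoint analytic Jordan curves. The classical facts used in these sections can be found in [8].

Write $\partial=\partial/\partial z$. Norms and inner products are those of $L^2(\Omega)$. Let $G$ be the positive Green function, and put
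$$a_w(z)=-\frac2\pi\,\partial_{\bar w}G(z,w).$$
The function $a_w$ vanishes on $\partial\Omega$ and satisfies $\partial a_w=K_w$ away from $w$. It differs from $-1/(\pi(\bar z-\bar w))$ by a function smooth on $\overline\Omega$.

**Lemma 4.** *Let $F$ be holomorphic near $\overline\Omega$, with $u=F+\bar F>0$ on $\overline\Omega$. For finitely many $w_j\in\Omega$ and $c_j\in\mathbb C$, put*
$$g=\sum_j c_jK_{w_j},\qquad \eta=\frac1u\sum_j c_j\bigl(\bar F-\overline{F(w_j)}\bigr)a_{w_j}.\tag{3}$$
*Then*
$$\sum_{i,j}\bar c_ic_j\bigl(F(w_i)+\overline{F(w_j)}\bigr)^2K(w_i,w_j)=\int_\Omega u^2\bigl(|g-\partial\eta|^2+|\bar\partial\eta|^2\bigr)\,dA.\tag{4}$$

*Proof.* Let $T$ be multiplication by $F$ on $A^2(\Omega)$, so that $T^*K_w=\overline{F(w)}K_w$. The left side of (4) equals
$$\langle (T^2+2TT^*+T^{*2})g,g\rangle=2\|(T+T^*)g\|^2-\|ug\|^2,$$
because $\|ug\|^2=\langle(T^2+2T^*T+T^{*2})g,g\rangle$.

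The function $\psi=u\eta$ is smooth on $\overline\Omega$, since the singularities at the $w_j$ cancel. It vanishes on $\partial\Omega$ and satisfies $\partial\psi=\bar Fg-T^*g$. Thus $(T+T^*)g=ug-\partial\psi$, and the left side of (4) equals
$$\|ug\|^2-4\operatorname{Re}\langle ug,\partial\psi\rangle+2\|\partial\psi\|^2.\tag{5}$$

Since $g$ is holomorphic, integration by parts gives
$$\langle ug,u\,\partial\eta\rangle=-2\int_\Omega g\,\overline{F'}\,\bar\psi\,dA=2\langle ug,\partial\psi\rangle.$$
Since $u$ is harmonic, $|\nabla\psi|^2-u^2|\nabla\eta|^2=\operatorname{div}(|\eta|^2u\nabla u)$. Hence
$$\|u\,\partial\eta\|^2+\|u\,\bar\partial\eta\|^2=\tfrac12\int_\Omega|\nabla\psi|^2\,dA=2\|\partial\psi\|^2.$$
These two identities show that the right side of (4) also equals (5). ∎

## 3. Proof of Theorem 1(a) and (b)

The map $f$ extends holomorphically past $\partial\Omega$, and $f'\ne0$ on $\partial\Omega$.

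### Positivity

Put $F=(1+f)/(1-f)$ and
$$D(z,w)=\bigl(F(z)+\overline{F(w)}\bigr)^2K(z,w)=\frac{4N_f(z,w)}{(1-f(z))^2(1-\overline{f(w)})^2}.\tag{6}$$
The kernels $D$ and $N_f$ have the same rank, and one is positive if and only if the other is.

Apply Lemma 4 to $(1+tf)/(1-tf)$ and let $t\uparrow1$. Fatou's lemma gives
$$\sum_{i,j}\bar c_ic_jD(w_i,w_j)\ge\int_\Omega u^2\bigl(|g-\partial\eta|^2+|\bar\partial\eta|^2\bigr)\,dA,\tag{7}$$
where $u=F+\bar F$ and $g,\eta$ are given by (3). In particular, $N_f$ is positive.

### The rank is at least $r$

The functions $K_w$ are linearly independent. On their linear span $\mathcal K$, define a linear map $L$ by $LK_w=D(\cdot,w)$. Its rank is the rank of $N_f$.

Let $q_1,\dots,q_d$ be the distinct boundary points at which $f=1$. Suppose that $g=\sum c_jK_{w_j}$ satisfies $Lg=0$. Dividing this equation by $F(z)^2$ and letting $z\to q_i$ gives $g(q_i)=0$.

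The left side of (7) also vanishes. So $\eta$ is holomorphic and $\eta'=g$. In particular, $\eta$ extends continuously to $\overline\Omega$. At distance $s$ from $q_i$ along the inner normal, we have
$$F=O(1/s),\qquad a_{w_j}=O(s),\qquad u=\frac{2(1-|f|^2)}{|1-f|^2}\ge\frac cs$$
for some $c>0$. By (3), $\eta(q_i)=0$.

Thus $\ker L$ is annihilated by the following $d+(d-1)+(n-1)=r$ functionals:
$$g(q_i)\quad(1\le i\le d),\qquad \int_{q_1}^{q_i}g\,dz\quad(2\le i\le d),\qquad\int_{C_k}g\,dz\quad(1\le k<n).\tag{8}$$
Here the $C_k$ are the inner boundary curves, and the other integrals are taken along fixed paths in $\overline\Omega$. It remains to show that these functionals are independent on $\mathcal K$.

They are independent on functions holomorphic near $\overline\Omega$. Indeed, test a linear relation first on derivatives of polynomials, using Hermite interpolation at the $q_i$. Then test it on $1/(z-z_k)$, with $z_k$ in the hole bounded by $C_k$.

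Every $g$ holomorphic near $\overline\Omega$ is a uniform limit of elements of $\mathcal K$. This is Bell's density lemma, and here is the short proof. Let $\rho$ be Schwarz reflection in $\partial\Omega$, and put $v(z)=\int_{\rho(z)}^z g(\zeta)\,d\zeta$ near $\partial\Omega$. Then $\partial v=g$, and $v=0$ on $\partial\Omega$. With a cutoff $\chi$ equal to $1$ near $\partial\Omega$, the function $\mu=g-\partial(\chi v)$ has compact support in $\Omega$. Since $\partial(\chi v)\perp A^2(\Omega)$, we get $g=\int K_w\,\mu(w)\,dA(w)$. The Riemann sums of this integral converge uniformly on $\overline\Omega$.

The functionals (8) are therefore independent on $\mathcal K$, and $\operatorname{rank}N_f\ge r$.

### The rank is at most $r$

Let $\widehat\Omega$ be the double of $\Omega$, a compact Riemann surface of genus $n-1$ with antiholomorphic involution $\sigma$. The map $f$ extends to a meromorphic function of degree $d$ on $\widehat\Omega$, with $f\circ\sigma=1/\bar f$.

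Along $\partial\Omega$ we have $K_w\,dz=-\overline{\Lambda(z,w)\,dz}$, where $\Lambda=-\frac2\pi\partial_z\partial_wG$. The only singularity of $\Lambda(\cdot,w)$ is a double pole at $w$. Hence:

> (P) The differential $K_w\,dz$ extends meromorphically to $\widehat\Omega$. Its only pole is a double pole at $\sigma w$.

Let $V$ be the space of meromorphic differentials on $\widehat\Omega$ whose poles are bounded by twice the polar divisor of $f$. By Riemann–Roch, $\dim V=(n-1)+2d-1=r$.

For every $w$, the differential $N_f(\cdot,w)\,dz$ lies in $V$. Indeed, if $f(w)\ne0$, then $1-f\overline{f(w)}$ vanishes at $\sigma w$. If $f(w)=0$, then $N_f(\cdot,w)=K_w$ and $\sigma w$ is a pole of $f$.

So the rank is exactly $r$, which proves (a). By positivity,
$$N_f(z,w)=\sum_{k=1}^r e_k(z)\overline{e_k(w)},\qquad\text{where $e_1dz,\dots,e_rdz$ is a basis of $V$.}\tag{9}$$

### The interpolation formula

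By Riemann–Hurwitz, $f'$ has $d+n-2$ zeros in $\Omega$. So $ff'$ has $r$ zeros.

We claim that a differential $\omega\in V$ vanishing on the zero divisor of $ff'$ in $\Omega$ is zero. The argument is modelled on the classical one for half-order differentials on a double.

The function $\phi=\omega/(f\,df)$ is holomorphic on $\overline\Omega$. The differential $\phi\,df/f=\omega/f^2$ is holomorphic on $\sigma(\overline\Omega)$. Put $\phi^*=\overline{\phi\circ\sigma}$. Then
$$\phi^*\,\frac{df}{f}=-\overline{\sigma^*\Bigl(\phi\,\frac{df}{f}\Bigr)}$$
is holomorphic on $\overline\Omega$. By Cauchy's theorem,
$$0=\int_{\partial\Omega}\phi\,\phi^*\frac{df}{f}=i\int_{\partial\Omega}|\phi|^2\,d\arg f.$$
Since $\arg f$ increases strictly along $\partial\Omega$, we get $\phi=0$. This proves the claim.

The matrix $B=[e_k^{(k_i)}(p_i)]_{i,k}$ is therefore invertible. By (9), $M=BB^*$ and $(N_1,\dots,N_r)=(e_1,\dots,e_r)B^*$. So $M$ is positive definite, and (1) follows from $B^*M^{-1}B=I$. ∎

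## 4. Proof of Theorem 1(c)

The function $h=K_b\,dz/df$ is meromorphic on $\widehat\Omega$.

**For every $b$, the functions $f$ and $h$ generate the function field of $\widehat\Omega$.** The subfield $\mathbb C(f,h)$ corresponds to a holomorphic map $\tau$ of $\widehat\Omega$ onto a compact Riemann surface $Y$. We have $K_b\,dz=h\,df=\tau^*\alpha$ for some meromorphic differential $\alpha$ on $Y$.

By (P), $\alpha$ has a pole at $y=\tau(\sigma b)$, say of order $k\ge1$. At a point over $y$ with ramification index $e$, the pullback $\tau^*\alpha$ has a pole of order $e(k-1)+1$. By (P) again, $\sigma b$ is the only point over $y$, and $e(k-1)=1$ there. Hence $\deg\tau=e=1$.

**Degree bounds.** Let $P(x,y)=\sum_i P_i(x)y^i$ be the irreducible polynomial with $P(f,h)=0$. Since $f$ and $h$ generate the function field, $P$ has degree $d$ in $y$ and degree $m=\deg h$ in $x$.

By (P), the differential $K_b\,dz$ has $2(n-1)$ zeros. The differential $df$ has at most $2d$ poles, counted with multiplicity. Counting the zeros of $h$ gives $m\le2(d+n-1)$.

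We now use Euler's trace formula. Write
$$\frac{P(f,y)}{y-h}=\sum_{j=0}^{d-1}s_jy^j,\qquad s_j=\sum_{i>j}P_i(f)h^{i-j-1}=-\sum_{i\le j}P_i(f)h^{i-j-1}.$$
Use the first expression for $s_j$ where $|h|\le1$ and the second where $|h|\ge1$. This gives $|s_j|\le C(1+|f|)^m$ on $\widehat\Omega$.

Let $\omega\in V$. The differential $s_j\omega$ is holomorphic away from the poles of $f$, and $f^{-m-2}s_j\omega$ is holomorphic near them. The trace under $f$ preserves holomorphy of differentials. So the trace of $s_j\omega$ is $t_j(x)\,dx$, where $t_j$ is a polynomial of degree at most $m$.

Put $A(x,y)=\sum_jt_j(x)y^j$. For generic $x$,
$$A(x,y)=\sum_{f(q)=x}\frac{P(x,y)}{y-h(q)}\cdot\frac{\omega}{df}(q),$$
and the $d$ numbers $h(q)$ are the distinct roots of $P(x,\cdot)$. Setting $y=h(q)$ gives
$$\frac{\omega}{df}=\frac{A(f,h)}{P_y(f,h)}.$$
Apply this to each $e_k\,dz$ in (9), and take $A_0=P_y$. This proves (2). ∎

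## 5. Proof of Theorem 3

Bergman kernels converge under increasing exhaustion (Ramadanov's theorem; see [13]). We may therefore assume that $\Omega$ is bounded and pseudoconvex and that $\sup_\Omega|f|<1$. Put $F=(1+f)/(1-f)$. The function $u=F+\bar F$ is pluriharmonic and lies between two positive constants.

We use Hörmander's estimate [12] in the following form; see [9]. Suppose that $\Phi$ is plurisubharmonic and that $\alpha$ is a $\bar\partial$-closed $(0,1)$-form with $i\bar\alpha\wedge\alpha\le H\,i\partial\bar\partial\Phi$. Then $\bar\partial v=\alpha$ has a solution with $\int|v|^2e^{-\Phi}\le\int He^{-\Phi}$.

Given $g\in A^2(\Omega)$, take
$$\Phi=-2\log u,\qquad\alpha=\bar\partial(g/u),\qquad H=\frac{|g|^2}{2u^2}.$$
The hypothesis holds because $i\partial\bar\partial\Phi=2i\,\partial u\wedge\bar\partial u/u^2$. The function $k=g/u-v$ then lies in $A^2(\Omega)$, and
$$\|g-uk\|^2\le\tfrac12\|g\|^2.\tag{10}$$

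Let $T$ be multiplication by $F$. The compressions to $A^2(\Omega)$ of multiplication by $u$ and by $u^2$ are the positive invertible operators
$$T_1=T+T^*,\qquad T_2=T^2+2T^*T+T^{*2}.$$
The orthogonal projection of $g$ onto $uA^2(\Omega)$ is $uT_2^{-1}T_1g$. Its squared norm is $\langle T_1T_2^{-1}T_1g,g\rangle$. So (10) gives $T_1T_2^{-1}T_1\ge\frac12I$, which is equivalent to $T_2\le2T_1^2$. Therefore
$$T^2+2TT^*+T^{*2}=2T_1^2-T_2\ge0.$$
Testing this on linear combinations of the $K_w$ and using (6) shows that $N_f$ is positive.

Now let $\Omega$ be any bounded pseudoconvex domain. By positivity, $N_f(z,z)$ is a sum of squared moduli of holomorphic functions. Hence $\log K(z,z)+2\log(1-|f(z)|^2)$ is plurisubharmonic, which says
$$\beta(z;\xi)^2\ge\frac{2|df_z(\xi)|^2}{(1-|f(z)|^2)^2}.$$
Taking the supremum over $f$ gives $\beta\ge\sqrt2\,\gamma$. Equality holds in the coordinate directions of a polydisc. ∎

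## 6. Proof of Theorem 2

We identify $A^2(\Omega)$ with the space of square-integrable holomorphic differentials. We write $\mathcal M(U)$ for the field of meromorphic functions on a domain $U$.

Closed polar sets are nowhere dense. They are removable for square-integrable holomorphic functions, and hence for bounded ones [10]. So under condition 1 the domains $\Omega$ and $\Omega^*$ have the same kernel. Theorem 1 then gives conditions 2 and 3, with $f$ any proper map of $\Omega^*$ onto $\mathbb D$, $\varphi=f$ and $\theta=f'$.

Both converse implications use the following lemma.

**Lemma 5.** *Let $\Omega$ and $U$ be domains in a Riemann surface $X$, and let $W\subset U\cap\Omega$ be a disc. Suppose that $U\setminus\Omega$ is not polar. Then the restrictions to $W$ of the elements of $A^2(\Omega)$ span an infinite-dimensional space over $\mathcal M(U)$.*

*Proof.* Choose a nonpolar compact set $E\subset U\setminus\Omega$ inside a coordinate disc. We may assume that $E$ has area zero; otherwise intersect it with a line that meets it in positive length.

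The set $E$ carries a probability measure $\nu$ of finite logarithmic energy. Delete sufficiently thin open strips around countable dense families of horizontal and vertical $\nu$-null lines. This makes $E$ totally disconnected while keeping $\nu(E)>0$.

Fix $m$. Since $\nu$ has no atoms, there are disjoint compact sets $E_1,\dots,E_m\subset E$ carrying nonzero signed measures $\mu_j$ of finite energy and total mass zero. These measures belong to the Sobolev space $H^{-1}$. By the Poincaré inequality in the coordinate disc,
$$\Bigl|\int\chi\,d\mu_j\Bigr|\le C\|d\chi\|_{L^2(X)}=C\sqrt2\,\|\bar\partial\chi\|_{L^2(X)}\qquad(\chi\in C_c^\infty(X)).$$
By duality, there is a square-integrable $(1,0)$-form $\alpha_j$ on $X$ with $\bar\partial\alpha_j=\mu_j$. It is holomorphic off $E_j$, so it restricts to an element of $A^2(\Omega)$.

The form $\alpha_j$ has no meromorphic continuation across $E_j$. Such a continuation would equal $\alpha_j$ almost everywhere. It would thus be square-integrable and hence holomorphic, forcing $\mu_j=0$.

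Suppose that $\sum\phi_j\alpha_j=0$ on $W$, with $\phi_j\in\mathcal M(U)$. The relation persists on the connected set $U\setminus\bigcup E_j$. If some $\phi_j\not\equiv0$, solving for $\alpha_j$ continues it meromorphically across $E_j$, which is impossible. So $\alpha_1,\dots,\alpha_m$ are independent over $\mathcal M(U)$. ∎

Taking $X=U$ to be the sphere shows that $\dim A^2(\Omega)=\infty$ in Theorem 2.

We also use an elementary fact, which follows from the open mapping theorem: a meromorphic function that is injective on a dense open set is injective.

### Condition 2 implies condition 1

The map $f$ is nonconstant because $\dim A^2(\Omega)=\infty$. Every plane domain is pseudoconvex, so Theorem 3 gives a finite sum
$$K(z,w)=\sum_k \frac{e_k(z)\overline{e_k(w)}}{(1-f(z)\overline{f(w)})^2}$$
with holomorphic $e_k$. By the description of sums and pullbacks of reproducing kernels [1], every element of $A^2(\Omega)$ has the form $\sum e_k\cdot(\phi_k\circ f)$ with $\phi_k\in A^2(\mathbb D)$.

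Let $\mathcal F=\{\phi\circ f:\phi\in\mathcal M(\mathbb D)\}$. The $\mathcal F$-span of $A^2(\Omega)$ is thus nonzero and finite-dimensional. For $a\in\Omega$, it is stable under multiplication by the bounded holomorphic function $(f(z)-f(a))/(z-a)$. This function is therefore algebraic over $\mathcal F$, and so is $z$.

Let $Y$ be the Riemann surface of the minimal polynomial of $z$ over $\mathcal F\cong\mathcal M(\mathbb D)$; see [11, §8]. It comes with a proper map $\tau:Y\to\mathbb D$ of finite degree and a meromorphic function $\zeta$. There is a holomorphic map $\iota:\Omega\to Y$ with
$$\tau\circ\iota=f,\qquad\zeta\circ\iota=z.$$
These equations define $\iota$ off a discrete set, and it extends across that set because $\tau$ is proper. The second equation shows that $\iota$ is injective.

By Lemma 5 with $X=U=Y$, the set $Y\setminus\iota(\Omega)$ is polar. So $\iota(\Omega)$ is dense and $\zeta$ is injective. Put $\Omega^*=\zeta(Y)$. Then $\Omega^*\setminus\Omega$ is polar, and $f$ extends to a proper map $\Omega^*\to\mathbb D$.

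The sets $\{|f|<s\}$ exhaust $\Omega^*$, and for regular values $s$ they have at most $\deg\tau$ boundary curves. So $\Omega^*$ is finitely connected. It has no isolated boundary point, since such a point would be a removable singularity of $f$ at which $|f|=1$.

This proves condition 1. The domain $\Omega^*$ is determined by $\Omega$: it is the set of points near which the complement of $\Omega$ is polar. So we have also proved that finite rank forces $f$ to be proper on $\Omega^*$. The formula for the minimal rank follows from Theorem 1(a), since the least possible degree is $n$.

### Condition 3 implies condition 1

Deleting a closed discrete subset of $\Omega$ changes neither $K$ nor the validity of condition 1. We may therefore assume that $\varphi$ and $\theta$ are holomorphic and that $\theta$ has no zeros. Then
$$k(z,w)=\frac{K(z,w)}{\theta(z)\overline{\theta(w)}}$$
is the reproducing kernel of the space $\mathcal H=\theta^{-1}A^2(\Omega)$. It satisfies
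$$\Pi\bigl(\varphi(z),\overline{\varphi(w)},k(z,w)\bigr)=0\tag{11}$$
for an irreducible polynomial $\Pi(x,y,t)$ of positive degree in $t$. Below, a function of $(z,w)$ is called holomorphic if it is holomorphic in $(z,\bar w)$.

**Step 1: $\Omega$ embeds in a compact Riemann surface on which $\varphi$ is meromorphic.**

If $p\ne p'$, then $k(p,\cdot)\not\equiv k(p',\cdot)$. To see this, take a nonzero element of $A^2(\Omega)$ vanishing at $p'$. Dividing by a suitable power of $z-p$ gives an element of $A^2(\Omega)$ that vanishes at $p'$ but not at $p$.

The curve $\{(p,p'):\varphi(p)=\varphi(p')\}$ has countably many irreducible components. On each component other than the diagonal, pick a point $(p_\nu,p_\nu')$ with $p_\nu\ne p_\nu'$. Choose $w_0$ so that $\psi=k(\cdot,w_0)$ satisfies $\psi(p_\nu)\ne\psi(p'_\nu)$ for every $\nu$.

By (11), $\mathbb C(\varphi,\psi)$ is the function field of a compact Riemann surface $X$. Both functions factor through a holomorphic map $\iota:\Omega\to X$. The set $\{\iota(p)=\iota(p')\}$ has pure dimension one, so it is a union of components of the curve above. It contains no $(p_\nu,p'_\nu)$, so it is the diagonal. Thus $\iota$ is injective.

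From now on we regard $\Omega$ as a domain in $X$. Let $\Omega'$ be the set of points of $X$ having a neighbourhood $U$ with $U\setminus\Omega$ polar. This is a domain containing $\Omega$, and $\Omega'\setminus\Omega$ is polar.

**Step 2: an extension criterion.**

*Let $U\subset X$ be a coordinate disc, and let $W\subset U\cap\Omega$ be a disc. If $k|_{W\times W}$ extends holomorphically to $U\times U$, then $U\subset\Omega'$.*

Identify $U$ with $\mathbb D$ so that $0\in W$. The Taylor coefficient matrix of $k$ at $(0,0)$ is positive semidefinite, so the extension is a positive kernel on $U$. By the restriction theorem for reproducing kernels [1], every element of $\mathcal H$ continues holomorphically from $W$ to $U$. Any two elements of $A^2(\Omega)$ are therefore dependent on $W$ over $\mathcal M(U)$. By Lemma 5, $U\setminus\Omega$ is polar.

**Step 3: $\partial\Omega'$ lies in a finite graph.**

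Let $\lambda(x,y)$ be the leading coefficient of $\Pi$ in $t$. Let $\delta(x,y)\not\equiv0$ be the product of $\lambda$ and the discriminant of $\Pi$ in $t$. Put
$$\Delta(z,w)=\delta\bigl(\varphi(z),\overline{\varphi(w)}\bigr),\qquad\Gamma=\varphi^{-1}(\infty)\cup\{p\in X:\Delta(p,p)=0\}.$$
The set $\Gamma$ is the preimage under $\varphi$ of a proper real algebraic subset of the sphere. It is therefore a finite graph with analytic open edges, possibly with isolated vertices. Include among its vertices the poles of $\varphi$, and the finitely many points $p$ for which $\Delta(p,\cdot)$ or $\Delta(\cdot,p)$ vanishes identically.

Let $p\in\overline\Omega\setminus\Gamma$. For a small disc $U$ around $p$, the function $\Delta$ has no zeros on $U\times U$. All roots of (11) are then holomorphic on $U\times U$, so Step 2 gives $p\in\Omega'$. Hence $\partial\Omega'\subset\Gamma$.

**Step 4: an edge of $\Gamma$ that meets $\Omega'$ is contained in $\Omega'$.**

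Suppose not. Then some edge $I$ contains a point $p\notin\Omega'$ in the closure of $I\cap\Omega'$. Choose a coordinate disc $U$ around $p$, with no vertex in its closure, in which $J=U\cap\Gamma$ is a diameter. Put $U_0=U\cap\Omega$.

Both half-discs meet $\Omega'$, so by Step 3 they lie in $\Omega'$. Thus $U\setminus(U_0\cup J)$ is polar, and $U_0$ is dense in $U$. Also $J$ meets $\Omega$, because $J\cap\Omega'$ contains an arc and arcs are not polar.

The function $k_1=\lambda(\varphi(z),\overline{\varphi(w)})\,k$ satisfies a monic polynomial equation with bounded holomorphic coefficients on $U\times U$. The roots of this equation are distinct where $\Delta\ne0$. In particular, $k_1$ is bounded on $U_0\times U_0$. We claim that it extends holomorphically to $U\times U$.

The real analytic set $\{(z,w)\in J\times U:\Delta(z,w)=0\}$ has finite fibres over $J$, so its dimension is at most one. Hence, for a dense set of $w\in U_0$, the function $\Delta(\cdot,w)$ has no zero on $J$.

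Fix such a $w$. The bounded function $k_1(\cdot,w)$ extends across the polar sets to both half-discs. Near $J$, the roots of its equation are distinct holomorphic functions, and $k_1(\cdot,w)$ coincides with one root along each side of $J$. These two roots are the same, because $k_1(\cdot,w)$ is holomorphic near a point of $J\cap\Omega$. So $k_1(\cdot,w)$ extends holomorphically to $U$.

By Montel's theorem, the same holds for every $w\in U_0$. The extensions are unique and uniformly bounded. Since $U_0$ is dense, they remain antiholomorphic in $w$ and satisfy the same monic equation. Repeating the argument in the second variable proves the claim.

It follows that $k$ is meromorphic on $U\times U$. Its curve of poles lies in $\{\Delta=0\}$. By the choice of vertices, neither coordinate is constant on any component of that curve. Both coordinate projections of a component are therefore open maps, so the component would meet $U_0\times U_0$. But $k$ is holomorphic there, so $k$ has no poles. Step 2 now gives $p\in\Omega'$, a contradiction.

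**Step 5: conclusion.**

By Steps 3 and 4, $\Omega'$ is a union of vertices, edges and complementary components of the finite graph $\Gamma$. So its fundamental group is finitely generated.

Fix $z_0\in\Omega$. The original coordinate $z$ is injective on $\Omega$, so $1/(z-z_0)$ is bounded near each point of the polar set $\Omega'\setminus\Omega$. Hence $z$ extends meromorphically to $\Omega'$, and the extension is injective.

Its image is a finitely connected domain in the sphere that differs from $\Omega$ by a polar set. Add to it the finitely many complementary components that are points. The complement remains nonempty, since the complement of $\Omega$ is not polar. The resulting domain $\Omega^*$ satisfies condition 1. ∎
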